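# Geometric squeezing of interacting quantum gases in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating saddle potential squeezes the guiding centers of a quantum gas into a thin strip. This process has been solved exactly for non-interacting atoms, whereas mean-field and two-body studies indicate that interactions can hold a cloud together. We prove that interactions can delay geometric squeezing but cannot stop it. In the lowest Landau level, for any number of atoms and for pair interactions of any sign and strength, every state converges in norm to a freely squeezed state. This holds throughout the single-particle instability window. At resonant rotation, the lifetime of a compact cloud is at most exponential in the ratio of interaction strength to squeezing rate, and contact-interacting bosons attain this scaling. Convergence to free squeezing persists with all Landau levels included, provided that their mixing is weak.

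## I. Introduction

Rapid rotation makes neutral atoms behave like charges in a strong magnetic field, and gives access to vortex matter and quantum Hall liquids [1]. Two recent experiments illustrate this: the preparation of a two-atom Laughlin state [2], and the *geometric squeezing* of a condensate into the lowest Landau level (LLL) by a rotating anisotropic trap [3].

Crépel, Yao, Mukherjee, Fletcher and Zwierlein [4] solved the single-particle dynamics of the second experiment and identified it as a squeezing of the guiding center metric [5]. They included interactions through classical hydrodynamics and Gross–Pitaevskii simulations. A variational treatment is also available [6], as are extensions to periodic driving and spin-orbit coupling [7].

Interactions, however, can change the dynamics qualitatively. Hydrodynamics admits stationary condensates at rotation frequencies where a single atom is expelled [8]. Chen *et al.* found that a quenched condensate oscillates around such a state without being squeezed [9]. In the LLL, even repulsive atoms form bound clusters, which govern the slow dynamics of dilute gases [10]. For two electrons on a saddle, Barinovs, Buzs and Kashcheyevs obtained exponentially long pair lifetimes from numerics and a tunneling estimate [11].

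It is not obvious that every such cluster decays. When the saddle is replaced by a uniform force, Duong and Quyet recently constructed weak local potentials that bind a particle forever, disproving a conjecture of Dimassi and Petkov [12]. Scattering theory has been developed for one particle in an inverted oscillator [13] and for many particles in a uniform magnetic field [14]. To our knowledge, the many-body problem on a saddle has remained open.

This article shows that the squeezing found in Ref. [4] for one atom is the exact long-time dynamics of any number of interacting atoms. The proof adapts the asymptotic observables of $N$-body scattering theory [15], Kato's monotonicity method for excluding embedded eigenvalues [16], and weighted resolvent estimates [17]. The main new ingredient is a balance equation between angular momentum shells, which excludes bound clusters of every size and energy.

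## II. Model and outline

We use the trap units of Ref. [4]. In the rotating frame, one atom is described by

$$h=\tfrac12\left[p_x^2+p_y^2+(1+\varepsilon)x^2+(1-\varepsilon)y^2\right]-\Omega L_z .$$

Set $\kappa=\varepsilon/2\Omega$, $\nu=\sqrt{1+\kappa^2}$ and $\delta=\nu-\Omega$. The gauge transformation $e^{-i\kappa xy}$ separates a cyclotron mode $a$ from a guiding center mode $b$ [4,9]:

$$h=(\nu+\Omega)(a^\dagger a+\tfrac12)-\tfrac\kappa2(a^2+a^{\dagger2})+\delta(b^\dagger b+\tfrac12)+\tfrac\kappa2(b^2+b^{\dagger2}), \tag{1}$$

with $x+iy=(a+b^\dagger)/\sqrt\nu$. The instability window $1-\varepsilon<\Omega^2<1+\varepsilon$ is equivalent to $|\delta|<\kappa$. Inside it, the squeezing rate is $\zeta=\sqrt{\kappa^2-\delta^2}$.

For $N$ atoms, define

$$K_0=\tfrac12\sum_j(b_j^\dagger b_j+\tfrac12),\qquad K_+=K_-^\dagger=\tfrac12\sum_jb_j^{\dagger2}, \tag{2}$$

which obey $[K_0,K_\pm]=\pm K_\pm$ and $[K_-,K_+]=2K_0$. The LLL Hamiltonian is

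$$H=H_0+V,\qquad H_0=2\delta K_0+\kappa(K_++K_-),\qquad V=\sum_{i<j}V_{ij}. \tag{3}$$

Here $V_{ij}$ equals the Haldane pseudopotential $V_m$ when $b_{ij}^\dagger b_{ij}=m$, with $b_{ij}=(b_i-b_j)/\sqrt2$. We assume only that

$$\sup_m\sqrt{m+1}\,|V_m|<\infty, \tag{4}$$

which covers contact, regularized dipolar and Coulomb interactions. We treat the atoms as distinguishable. Since the Hamiltonians commute with permutations, the results restrict to bosons and fermions.

For any subset $\mathcal C$ of at least two atoms, a real orthogonal change of modes splits off its center of mass and preserves the form of Eq. (2). We write $H_{\mathcal C}$ for the Hamiltonian of the remaining *internal* modes, including the interactions within $\mathcal C$. A *bound cluster* is an eigenvector of some $H_{\mathcal C}$. We denote by $\Pi_R$ the projector onto $K_0\le R$.

Our main result is the following.

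**Theorem 1.** *Assume $|\delta|<\kappa$ and Eq. (4). For every $N$, the strong limit*

$$\mathcal M=\lim_{t\to\infty}e^{itH_0}e^{-itH}$$

*exists and is unitary. In particular, $H=\mathcal M^\dagger H_0\mathcal M$, and every state $\Psi$ satisfies $\|e^{-itH}\Psi-e^{-itH_0}\mathcal M\Psi\|\to0$.*

The second result bounds the time for which the whole cloud can remain compact.

**Theorem 2.** *Let $\delta=0$, and let $\Lambda\ge1$ satisfy $\|V\|\le\zeta\Lambda$ and $\|[V,K_+]\|\le\zeta\Lambda$. On the internal space of $N\ge2$ atoms, define the lifetime*

$$\tau=\sup_{\|\psi\|=1}\int_{-\infty}^\infty\|\Pi_\Lambda e^{-itH}\psi\|^2\,dt .$$

*Then $\zeta\tau\le e^{C\Lambda}$ for a universal constant $C$. For bosons with contact interactions, $V_m=V_0\delta_{m0}$, one also has*

$$\tau\ge\frac{2^{n_*-1}}{N|V_0|},\qquad n_*=\left\lfloor\frac{N|V_0|}{5\zeta}-\frac{N+1}4\right\rfloor, \tag{5}$$

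*whenever $n_*\ge1$.*

The third result removes the projection onto the LLL. Consider

$$\mathcal H=\sum_jh_j+\kappa\sum_{i<j}U(|\mathbf r_i-\mathbf r_j|), \tag{6}$$

with the cyclotron zero-point energy subtracted. We assume that $U$ is real, has a bounded derivative, and is $O(1/r)$ at infinity. Its amplitude is arbitrary.

**Theorem 3.** *Fix $N$, $U$ and $d<1$.*

*(i) There is an $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $|\delta|\le d\kappa$, Theorem 1 holds for $\mathcal H$ and its non-interacting part, on the space of all Landau levels.*

*(ii) Fix also $\delta/\kappa\in(-1,1)$ and a guiding center state $\Psi$, with the cyclotron modes in their ground state. If $H$ is built from the LLL pseudopotentials of $\kappa U$, then $\sup_{t\ge0}\|e^{-it\mathcal H}\Psi-e^{-itH}\Psi\|\to0$ as $\varepsilon\to0$.*

We first show that the rescaled guiding center positions converge at long times (Sec. III) and that no bound cluster exists (Sec. IV). These two facts force all atoms apart, which proves Theorem 1 (Sec. V). We then study the delay caused by interactions (Sec. VI and App. A). Higher Landau levels are treated in App. B.

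## III. Guiding center drift with interactions

The saddle produces a drift that grows with distance, while the interatomic forces stay bounded. In this section we use this difference to construct asymptotic positions. The construction applies to $H$ and to each $H_{\mathcal C}$.

### A. Stretched and compressed quadratures

Write $b=(X+iY)/\sqrt2$ and define

$$Q=\frac{\sqrt{\kappa+\delta}\,X-\sqrt{\kappa-\delta}\,Y}{\sqrt{2\zeta}},\qquad P=\frac{\sqrt{\kappa+\delta}\,X+\sqrt{\kappa-\delta}\,Y}{\sqrt{2\zeta}} .$$

Then $[Q,P]=i$ and $H_0=\frac\zeta2\sum_j(Q_jP_j+P_jQ_j)$. The free evolution multiplies each $Q_j$ by $e^{\zeta t}$ and each $P_j$ by $e^{-\zeta t}$.

By Eq. (4), the products of $V_{ij}$ with $b_{ij}$ and $b_{ij}^\dagger$ are bounded. Since $V_{ij}$ acts only on this mode, $[V,Q_j]$ and $[V,P_j]$ are bounded. Hence there is a constant $F$ such that, for all real vectors $\lambda$,

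$$\|[V,e^{i\lambda\cdot Q}]\|\le F|\lambda|,\qquad\|[V,e^{i\lambda\cdot P}]\|\le F|\lambda|. \tag{7}$$

### B. Asymptotic positions

Consider $E_t(\lambda)=e^{itH}\exp(ie^{-\zeta t}\lambda\cdot Q)e^{-itH}$. Only the commutator with $V$ contributes to its time derivative, whose norm is therefore at most $F|\lambda|e^{-\zeta t}$. Thus $E_t(\lambda)$ converges in norm, locally uniformly in $\lambda$. The limit is a strongly continuous unitary group, with commuting generators $Q_j^+$, and

$$\|E_t(\lambda)-e^{i\lambda\cdot Q^+}\|\le\frac F\zeta|\lambda|e^{-\zeta t},\qquad e^{isH}Q^+e^{-isH}=e^{\zeta s}Q^+. \tag{8}$$

The second relation follows from $e^{isH}E_t(\lambda)e^{-isH}=E_{t+s}(e^{\zeta s}\lambda)$. We need three consequences, for a normalized state $\psi$ and $\psi(t)=e^{-itH}\psi$.

**(a)** *If $\lambda\cdot Q^+\psi=0$, then $\|\lambda\cdot Q\,\psi(t)\|\le F|\lambda|/\zeta$ at all times.* Indeed, the second relation gives $\lambda\cdot Q^+\psi(t)=0$. The first, taken at time zero, then gives $\|(e^{is\lambda\cdot Q}-1)\psi(t)\|\le F|s\lambda|/\zeta$. Divide by $s$ and let $s\to0$.

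**(b)** *The probability that $|P|>\rho$ in $\psi(t)$ tends to zero as $\rho\to\infty$, uniformly in $t\ge0$.* Differentiating $e^{isH}\exp(ie^{-\zeta(t-s)}\lambda\cdot P)e^{-isH}$ in $s$ gives

$$\|e^{itH}e^{i\lambda\cdot P}e^{-itH}-\exp(ie^{-\zeta t}\lambda\cdot P)\|\le F|\lambda|/\zeta .$$

The characteristic functions of $P$ are therefore equicontinuous at $\lambda=0$, which implies the claim.

**(c)** *Any eigenvector satisfies $\langle K_0\rangle\le C$, where $C$ depends only on $N$, $F/\zeta$ and $\kappa/\zeta$.* In an eigenvector, the distribution of $Q^+$ is invariant under dilations, so it is concentrated at the origin. Then (a) gives $\|Q_j\psi\|\le F/\zeta$. Reversing time exchanges the roles of $Q$ and $P$, and gives $\|P_j\psi\|\le F/\zeta$.

## IV. Absence of bound clusters

We now work on the internal space of one subset $\mathcal C$, and abbreviate $H_{\mathcal C}$ to $H$. We use the fact that $V$ conserves $K_0$, while the saddle changes it by one unit.

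### A. Balance between angular momentum shells

The parity of the angular momentum is conserved. In each parity sector, $K_0$ has eigenvalues $k_n=k_0+n$, with $n\ge0$ and $k_0\ge1/4$. Let $\psi_n$ be the component of $\psi$ in the $n$th eigenspace, or shell, and set $\psi_{-1}=0$. Define

$$p_n=\|\psi_n\|^2,\quad u_n=\|K_-\psi_n\|^2,\quad v_n=\|K_+\psi_n\|^2,\quad c_n=\mathrm{Re}\langle K_-\psi_{n+1},K_+\psi_{n-1}\rangle .$$

Let $T_n$ be the operator $\psi\mapsto K_+\psi_n$. The relation $[K_-,K_+]=2K_0$ gives $\|T_n\|^2=\|T_{n-1}\|^2+2k_n$. Hence $\|T_n\|^2=(n+1)(n+2k_0)\le(k_n+\frac12)^2$, and

$$v_n=u_n+2k_np_n\le(k_n+\tfrac12)^2p_n,\qquad|c_n|\le\sqrt{v_{n-1}u_{n+1}}. \tag{9}$$

Directly from the definitions,

$$\mathrm{Re}\langle[K_+,T_n]\rangle=c_{n+1}-c_n,\qquad\langle[K_-,T_n]\rangle=v_n-u_{n+1}.$$

Combining these with the equality in Eq. (9), we obtain the balance equation

$$\kappa^{-1}\mathrm{Re}\langle\psi,[H,T_n]\psi\rangle=S_n+\Phi_n-\Phi_{n+1}, \tag{10}$$

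where

$$\Phi_n=\tfrac12(u_n+v_n)-c_n,\qquad S_n=k_np_n+k_{n+1}p_{n+1}+r_n,$$

$$r_n=\kappa^{-1}\mathrm{Re}\langle\psi_{n+1},(2\delta K_++[V,K_+])\psi_n\rangle .$$

The left side of Eq. (10) vanishes in an eigenvector, whatever its energy.

The commutator of $V$ with each creation operator is bounded, so $[V,K_+]$ has norm $O(\sqrt{k_n})$ on shell $n$. Therefore

$$|r_n|\le\vartheta_n\sqrt{p_np_{n+1}},\qquad\limsup_{n\to\infty}\frac{\vartheta_n}{2k_n}<1, \tag{11}$$

with $\vartheta_n=(2k_n+1)|\delta|/\kappa+O(\sqrt{k_n})$. The strength of the interaction affects only the subleading term.

### B. No stationary solution

**Lemma.** *Let $p_n,u_n,v_n\ge0$ and $c_n,r_n$ be any real sequences obeying Eqs. (9) and (11), with $\sum_nk_np_n<\infty$. If $\Phi_{n+1}-\Phi_n=S_n$ for all $n\ge0$, then every $p_n$ vanishes.*

*Proof.* By Eq. (11), there are $\eta>0$ and $n_0\ge1$ such that $S_n\ge\eta k_np_n$ for $n\ge n_0$. So $\Phi_n$ is eventually nondecreasing. Equation (9) gives $\sum_n|\Phi_n|/k_n<\infty$, which forces its limit to be zero. It follows that $\Phi_n\le-\eta k_np_n$ for $n\ge n_0$. Using Eq. (9) again,

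$$\sqrt{v_{n-1}u_{n+1}}\ \ge\ \tfrac12(u_n+v_n)+\eta k_np_n\ \ge\ \Big(1+\frac\eta{4k_n}\Big)\sqrt{u_nv_n}. \tag{12}$$

Suppose that $p_m>0$ for some $m\ge n_0$. The first inequality gives $u_{m+1}>0$, hence $p_{m+1}>0$, and likewise in all higher shells. For $n>m$, Eq. (12) then reads

$$\frac{u_{n+1}}{v_n}\ge\Big(1+\frac\eta{4k_n}\Big)^2\frac{u_n}{v_{n-1}} .$$

Since $\sum_n1/k_n$ diverges, $u_{n+1}/v_n\to\infty$. As $v_{n+1}\ge u_{n+1}$, the sequence $v_n$ grows at least exponentially. This contradicts $v_n=O(k_n^2)$.

Only finitely many $p_n$ can therefore be nonzero. If $p_m$ is the last one, then $c_m=c_{m+1}=r_m=0$. The balance equation becomes $-\frac12(u_m+v_m)=k_mp_m$, which is impossible. ∎

By Sec. III B(c), an eigenvector satisfies all hypotheses of the Lemma in each parity sector. Hence **no $H_{\mathcal C}$ has an eigenvector.**

## V. Squeezing many-body states

We now show that atoms with different asymptotic positions decouple, and that equal asymptotic positions would require a bound cluster. We then describe the resulting cloud.

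### A. Separation of all atoms

*Decoupling.* Let $I$ be a sum of some of the pair terms $V_{ij}$. Take $\chi\in C_c^\infty(\mathbb R^N)$ vanishing near the hyperplane $q_i=q_j$ of each pair in $I$, and set $\chi_t=\chi(e^{-\zeta t}Q)$. Integrating Eqs. (7) and (8) against the Fourier transform of $\chi$ gives

$$\|[V,\chi_t]\|=O(e^{-\zeta t}),\qquad\|e^{itH}\chi_te^{-itH}-\chi(Q^+)\|=O(e^{-\zeta t}).$$

Also $\|I\chi_t\|=O(e^{-\zeta t})$, because $V_{ij}(Q_i-Q_j)$ is bounded. The derivative

$$\frac d{dt}\left[e^{it(H-I)}\chi_te^{-itH}\right]=ie^{it(H-I)}\big([V,\chi_t]-I\chi_t\big)e^{-itH}$$

is thus integrable, and

$$\lim_{t\to\infty}e^{it(H-I)}e^{-itH}\chi(Q^+)\quad\text{exists}. \tag{13}$$

*No two asymptotic positions coincide.* Suppose that the spectral measure of $Q^+$ gives nonzero weight to a hyperplane $q_i=q_j$. This hyperplane is a finite union of sets

$$Z_{\mathcal C}=\{q:\ q_l=q_i\text{ if and only if }l\in\mathcal C\},\qquad i,j\in\mathcal C .$$

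So some normalized $\psi$ has its $Q^+$ distribution supported in a compact subset of one $Z_{\mathcal C}$. Let $I$ contain the interactions between $\mathcal C$ and the other atoms, and choose $\chi=1$ on that compact set. Equation (13) provides a state $\varphi$ with

$$\psi(t)=e^{-it(H-I)}\varphi+o(1).$$

Every internal component of $Q^+$ for the subset $\mathcal C$ annihilates $\psi$. By Sec. III B(a,b), the operator

$$B=\mathbb 1(|Q_{\rm int}|\le\rho)\,\mathbb 1(|P_{\rm int}|\le\rho)$$

then satisfies $\|B\psi(t)\|\ge1/2$ for all $t\ge0$, once $\rho$ is large enough. On the internal space of $\mathcal C$, $B$ is Hilbert–Schmidt.

We now use the RAGE theorem [18]: if a self-adjoint operator $A$ has no eigenvectors, $B$ is bounded and $B(A+i)^{-1}$ is compact, then the time average of $\|Be^{-itA}\phi\|^2$ tends to zero for every $\phi$. By Sec. IV, it applies to $A=H_{\mathcal C}$.

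The operator $H-I$ is the sum of $H_{\mathcal C}$ and an operator on the remaining modes. Approximating $\varphi$ by finite sums of product states, we find that $\|B\psi(t)\|^2$ averages to zero. This contradicts the lower bound above.

*Unitarity.* It follows that the vectors $\chi(Q^+)\psi$, with $\chi$ vanishing near all the hyperplanes, are dense. Equation (13) with $I=V$ shows that $\mathcal M$ exists.

For the same functions $\chi$, we have $\|Ve^{-itH_0}\chi(Q)\|=\|V\chi_t\|=O(e^{-\zeta t})$. Hence $e^{itH}e^{-itH_0}$ also converges strongly. The two limits are mutually inverse isometries, and they intertwine the two evolutions. This proves Theorem 1. ∎

### B. Density profile and quantum geometry

In the $Q$ representation, Theorem 1 reads

$$\Psi(Q_1,\dots,Q_N;t)=e^{-N\zeta t/2}\,\Psi_+(e^{-\zeta t}Q_1,\dots,e^{-\zeta t}Q_N)+o(1), \tag{14}$$

with $\Psi_+=\mathcal M\Psi$ and an error that vanishes in norm. At long times, the state is thus a fixed correlated wavefunction carried by the time-dependent guiding center metric of Ref. [4]. The interaction energy tends to zero. Since $e^{-itH_0}$ is a product of one-body unitaries, the spectra of all reduced density matrices converge. In particular, the condensate fraction has a limit.

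The coordinate of an atom across the strip is a multiple of $P_j$ plus a cyclotron quadrature. By Eq. (14), $P_j\to0$ in probability. The transverse coordinates therefore converge in distribution to independent Gaussians, whose width is set by cyclotron zero-point motion. Up to corrections of order $\varepsilon$, this width is $\ell_B/\sqrt2$, with $\ell_B=(2\Omega)^{-1/2}$. The saturation width found in Refs. [3,4] thus applies to every LLL state, however strongly correlated.

The frequency window in Theorem 1 is optimal, except possibly for its endpoints. For $|\delta|>\kappa$, $H_0$ is a stable oscillator up to a sign. Then $H$ has compact resolvent, and all motion is almost periodic.

## VI. Delay caused by interactions

We now set $\delta=0$, so that $\zeta=\kappa$. We show that elongated clouds stretch without delay, whereas a round condensate can survive for an exponentially long time.

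### A. Elongated clouds

At resonance, $\sum_jQ_j^2=2K_0+i(K_--K_+)$. Its commutator with $V$ has norm at most $2\zeta\Lambda$. For a state with finite second moments, integrating the Heisenberg equation gives

$$\Big|e^{-2\zeta t}\Big\langle\sum_jQ_j^2\Big\rangle_t-\Big\langle\sum_jQ_j^2\Big\rangle_0\Big|\le\Lambda\qquad(t\ge0). \tag{15}$$

For contact interactions, $\|[V_{ij},K_+]\|=|V_0|/\sqrt2$, so we may take

$$\Lambda=\max\{1,\ N(N-1)|V_0|/2\zeta\}. \tag{16}$$

If the initial $\langle Q^2\rangle$ per atom is much larger than $1+N|V_0|/\zeta$, it follows the free exponential law at all times, with a small relative error. This criterion is uniform in $N$ at fixed mean-field energy $NV_0$.

### B. Lifetime of a round condensate

The upper bound in Theorem 2 is a weighted version of Sec. IV, and is proved in App. A. Here we prove the lower bound, taking $V_0>0$. For $V_0<0$, replace the largest eigenvalue below by the smallest.

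The condensate in the lowest orbital is the internal vacuum $|0\rangle$, with interaction energy $E_0=V_0N(N-1)/2$. Internal states with $L\ge1$ quanta are symmetric tensors in $(\mathbb C^{N-1})^{\otimes L}$. On them, $V_{ij}=V_0\pi_{ij}^{\otimes L}$, where $1-\pi_{ij}$ projects onto the mode $b_{ij}$. We have

$$\pi_{ij}^{\otimes L}\le\pi_{ij}\otimes1^{\otimes(L-1)},\qquad\sum_{i<j}(1-\pi_{ij})=\frac N2 .$$

The second identity expresses the spectral gap of the complete graph, as in the theory of averaging processes [19]. Hence $V\le E_0-\Delta$ on the complement of $|0\rangle$, with $\Delta=NV_0/2$.

Restrict $H$ to bosonic states in the even-parity shells $0\le n\le n_*$. There $k_n=n+(N-1)/4$, so $\zeta(k_n+\frac12)\le2\Delta/5$. Let $\phi$ be a normalized eigenvector of this restriction with the largest eigenvalue $E$. Since $E\ge E_0$, its eigenvalue equation gives

$$\|\phi_n\|\le\tfrac25\big(\|\phi_{n-1}\|+\|\phi_{n+1}\|\big)\qquad(1\le n\le n_*),$$

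with $\phi_{n_*+1}=0$. Downward induction yields $\|\phi_n\|\le\frac12\|\phi_{n-1}\|$. Thus $|\langle\phi|0\rangle|^2\ge3/4$, and

$$\|(H-E)\phi\|=\zeta\|K_+\phi_{n_*}\|\le\tfrac15NV_0\,2^{-n_*}.$$

For $|t|\le2^{n_*}/NV_0$, it follows that

$$|\langle\phi|e^{-itH}|0\rangle|^2\ge\big(\tfrac{\sqrt3}2-\tfrac15\big)^2>0.4 .$$

As $\Pi_\Lambda\phi=\phi$, this proves Eq. (5). ∎

With the choice (16), the two bounds show that $\ln(\zeta\tau)$ lies between two positive multiples of $|V_0|/\zeta$, at fixed $N$ and strong coupling. Exponentially long lifetimes, such as those found for pairs in Ref. [11], thus occur for every $N$.

## VII. Conclusion

We have extended the exact description of geometric squeezing from one atom to an interacting gas. In the LLL, interactions leave the instability window, the asymptotic squeezing rate and the final transverse profile unchanged. They determine the frozen wavefunction $\Psi_+$ and the delay before squeezing sets in. Self-bound clouds in the LLL can therefore only be metastable, although the lower bound (5) shows that their lifetime can exceed any experimental time scale.

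Several questions remain. Theorem 1 takes $t\to\infty$ at fixed $N$, so it does not imply the same statement for the Gross–Pitaevskii equation. Theorem 2 concerns the first breakup of the cloud, and its upper and lower exponents differ by a factor of order $N$. The threshold $\varepsilon_0$ in Theorem 3 is not explicit, and that theorem does not cover the Thomas–Fermi stage of the experiment [3], where interactions exceed the cyclotron gap.

## Appendix A: Upper bound on the lifetime

Set $\zeta=1$ and fix a parity sector. We may assume $k_0\le\Lambda$, since $\Pi_\Lambda$ vanishes otherwise. In this appendix, $C$ denotes universal constants.

Kato's smoothness theorem [20] gives

$$\tau\le2\sup_{z\notin\mathbb R}\|\Pi_\Lambda(H-z)^{-1}\Pi_\Lambda\|.$$

So let $(H-z)\psi=f$, with $f=\Pi_\Lambda f$ and $\|f\|=1$. It suffices to show that $D=\|\Pi_{\Lambda+1}\psi\|$ is at most $e^{C\Lambda}$.

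Equation (10) becomes

$$S_n+\Phi_n-\Phi_{n+1}=e_n,$$

$$e_n=\mathrm{Re}\big(\langle f,T_n\psi\rangle-\langle\psi,T_nf\rangle\big)+2\,\mathrm{Im}z\ \mathrm{Im}\langle\psi,T_n\psi\rangle .$$

Since $|\mathrm{Im}z|\,\|\psi\|^2\le|\langle\psi,f\rangle|\le D$, we have

$$\sum_n\frac{|e_n|}{k_n+1/2}\le4D. \tag{A1}$$

**1. Inner shells.** Put $\rho=6\Lambda$. We claim that, for every $z$,

$$\sqrt{v_{n-1}}\le\sqrt{u_{n+1}}+4\rho(\sqrt{p_n}+1)\qquad\text{when }k_n<\rho-1. \tag{A2}$$

The equation for $\psi$ reads $K_+\psi_{n-1}+K_-\psi_{n+1}=(z-V)\psi_n+f_n$. If $|z|\le3\rho+\Lambda$, the claim follows from the triangle inequality. Otherwise, the equation gives

$$3\rho\sqrt{p_n}\le\rho\sqrt{p_{n-1}}+\rho\sqrt{p_{n+1}}+1 .$$

Induction from $p_{-1}=0$ then yields $\sqrt{p_{n-1}}\le\sqrt{p_n}+1$. The claim follows from $v_{n-1}\le\rho^2p_{n-1}$.

**2. Increasing weight.** Let $x_n=k_n+2$, and define

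$$\theta_n=\min\Big\{2,\ \frac{x_n\min(x_n,\rho)}{(100\rho)^2}\Big\},\qquad w_0=1,\quad w_{n+1}=\frac{w_n}{\theta_n},\quad W_n=\sum_{m=0}^nw_m .$$

The sequence $\theta_n$ is nondecreasing, and equals 2 once $x_n\ge2\cdot10^4\rho$. From $x_n\ge n+1$ and $s^n/n!\le e^s$, we get $w_n\le e^{(10^4+1)\rho}$. Hence $W_\infty\le e^{C\Lambda}$.

Using $c_n\le\sqrt{v_{n-1}u_{n+1}}$ and shifting indices gives $\sum_{n\ge0}w_nΦ_n\ge\sum_{n\ge1}B_n$, where

$$B_n=\frac{w_n}2\left[\frac{(\theta_n\sqrt{v_{n-1}}-\sqrt{u_{n+1}})^2}{\theta_n}-(\theta_n-\theta_{n-1})v_{n-1}\right].$$

If $x_{n-1}\ge\rho$, then $\theta_n/\theta_{n-1}\le1+1/x_{n-1}$. Since $(k+\frac12)^2\le k(k+2)$ for $k\ge\frac14$,

$$B_n\ge-\tfrac12w_{n-1}k_{n-1}p_{n-1}. \tag{A3}$$

If $x_{n-1}<\rho$, then $\theta_n\le2\cdot10^{-4}$ and $\theta_n-\theta_{n-1}\le2x_n/(100\rho)^2$. Equation (A2) gives

$$v_{n-1}\le12\left[(\theta_n\sqrt{v_{n-1}}-\sqrt{u_{n+1}})^2+16\rho^2(p_n+1)\right].$$

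The square is absorbed by the positive term in $B_n$. Using $x_n\le2.6\,k_n$ for $n\ge1$, we obtain

$$B_n\ge-\tfrac1{20}w_nk_n(p_n+1). \tag{A4}$$

**3. Cutoff at large angular momentum.** Let $R=A\Lambda$, where $A\ge10^6$ is a universal constant chosen below. Put $\varphi(s)=2/s-s^{-3/2}$. Set $g_n=1$ for $k_n\le R$, and $g_n=\varphi(k_n/R)$ otherwise. Define

$$G_n=W_n-(1-g_n)W_\infty,\qquad y_n=g_{n-1}-g_n\ge0 .$$

For $k_n\ge R-2$, we have $W_\infty-W_n=w_n\le2^{-k_n/2}W_\infty$. Consequently $0<G_n(k_n+\frac12)\le3RW_\infty$ for all $n$.

Summation by parts gives

$$\sum_nG_ne_n=\sum_nG_nS_n+\sum_nw_n\Phi_n-W_\infty\sum_ny_n\Phi_n . \tag{A5}$$

All sums converge absolutely. The boundary term $G_n\Phi_{n+1}$ is $O\big(k_n(p_n+p_{n+1}+p_{n+2})\big)$, and vanishes along a subsequence because $\sum_np_n<\infty$.

We bound the interaction term $G_n|r_n|\le G_n\Lambda\sqrt{p_np_{n+1}}$ in two ways.

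- For $k_n\ge4\Lambda$, it is at most $\frac12G_n\Lambda(p_n+p_{n+1})$.
- For $k_n<4\Lambda$, we have $G_n=W_n\le\theta_nW_{n+1}$ and $\Lambda\sqrt{\theta_n}=x_n/600\le k_n/4$. It is then at most $\frac18(W_nk_np_n+W_{n+1}k_{n+1}p_{n+1})$.

Equation (9) also gives

$$\sum_ny_n\Phi_n\le\tfrac12\sum_n(y_{n-1}+2y_n+y_{n+1})(k_n+\tfrac12)^2p_n .$$

**4. Positivity.** We insert these bounds into Eq. (A5) and collect the coefficient of each $p_n$. For $k_n\le R-1$, it is at least

$$W_nk_n\left(1-\tfrac14-\tfrac12-\tfrac1{20}\right)\ge\tfrac1{20}.$$

For $k_n>R-1$, it is at least

$$(G_n+G_{n-1})\big(k_n-\tfrac\Lambda2\big)-\tfrac12w_nk_n-\tfrac12W_\infty(y_{n-1}+2y_n+y_{n+1})(k_n+\tfrac12)^2 .$$

Write $s=k_n/R$. Then $g_n$ and $g_{n-1}$ equal $\varphi(s)(1+O(1/k_n))$, and each of the three $y$'s is at most $|\varphi'(s)|(1+O(1/k_n))/R$. The coefficient is therefore at least

$$W_\infty\Big[2k_n\big(\varphi(s)+s\varphi'(s)\big)-\frac{C\Lambda}s\Big]=W_\infty\Big[\frac R{\sqrt s}-\frac{C\Lambda}s\Big],$$

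with $C$ independent of $A$. We choose $A$ large enough to make this positive.

The constant terms in Eq. (A4) sum to at most $\rho W_\infty$. Equations (A1) and (A5) now give

$$\tfrac1{20}D^2\le12RW_\infty D+\rho W_\infty .$$

Hence $D\le e^{C\Lambda}$, which completes the proof of Theorem 2. ∎

## Appendix B: Higher Landau levels

A squeezing of the modes $a_j$, with parameter $O(\kappa)$, diagonalizes the cyclotron part of Eq. (1). After this transformation,

$$\mathcal H=\omega\mathcal N+H_0+\kappa U_\kappa,\qquad\mathcal N=\sum_ja_j^\dagger a_j,$$

where $\omega\to2$ and $U_\kappa\to U_0$ strongly as $\kappa\to0$. The limit $U_0=\sum_{i<j}U(\sqrt2\,|a_{ij}+b_{ij}^\dagger|)$ commutes with $2K_0-\mathcal N$, by rotation invariance. Since $U'$ is bounded, Eq. (7) holds with $F=O(\kappa)$, and all of Sec. III applies.

We also have, for each $R$,

$$\|(U_\kappa-U_0)\Pi_R\|\to0. \tag{B1}$$

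To see this, work in the relative space of one pair. The projector onto $b_{ij}^\dagger b_{ij}\le2R$ has an integral kernel with constant diagonal. Its product with a potential vanishing at infinity is therefore compact. The cyclotron squeezing commutes with this projector and tends strongly to the identity, so conjugating the product by it gives norm convergence. Finally, $U(r/\sqrt\nu)\to U(r)$ uniformly.

**1. No bound clusters.** Suppose that some $\mathcal H_{\mathcal C}$ has normalized eigenvectors $\psi$, with energies $E$, along a sequence $\kappa\to0$ with $|\delta|\le d\kappa$. By Sec. III B(c), $\langle K_0\rangle\le C$ along the sequence. Hence

$$\|(1-\Pi_R)\psi\|^2\le C/R,\qquad\|(\omega\mathcal N-E)\Pi_R\psi\|=\|\Pi_R(H_0+\kappa U_\kappa)\psi\|\le C_R\kappa .$$

Let $\mathcal P_\ell$ project onto $\mathcal N=\ell$, and choose $\ell$ to minimize $|\omega\ell-E|$. The two estimates imply $\|\psi-\mathcal P_\ell\psi\|\to0$, even if $\ell$ is unbounded along the sequence.

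Define $\bar U=\sum_l\mathcal P_lU_0\mathcal P_l$. It commutes with $K_0$ and has bounded commutators with the guiding center modes. So Eq. (11) holds for $V=\kappa\bar U$, with $\vartheta_n$ independent of $\kappa$. Since $[\mathcal N,T_n]=0$, stationarity of $\psi$ gives

$$S_n+\Phi_n-\Phi_{n+1}=-\mathrm{Re}\langle\psi,[U_\kappa-\bar U,T_n]\psi\rangle .$$

For fixed $n$, the right side tends to zero. Indeed, Eq. (B1) allows us to replace $U_\kappa$ by $U_0$, and $\mathcal P_\ell[U_0-\bar U,T_n]\mathcal P_\ell=0$.

Pass to a subsequence on which every $p_n,u_n,v_n,c_n,r_n$ converges, for both parities of the guiding center angular momentum. The limits satisfy the hypotheses of the Lemma, so they vanish. But the uniform bound on $\langle K_0\rangle$ forces their total probability to be one. This contradiction excludes bound clusters for small $\varepsilon$.

**2. Separation of all atoms.** Two points in Sec. V A need modification.

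First, write $Q_j=\xi_j+\gamma_j$, where $\xi_j$ is linear in $\mathbf r_j$ and $\gamma_j$ is a cyclotron quadrature. These operators commute with each other. The decay of $U$ gives $\|I\chi(e^{-\zeta t}\xi)\|=O(e^{-\zeta t})$. Since the forces are bounded, $\|\gamma_j\psi(t)\|=O(1+t)$ whenever $\langle\psi,\mathcal N\psi\rangle<\infty$. As $\chi$ is Lipschitz,

$$\|I\chi_t\psi(t)\|=O\big((1+t)e^{-\zeta t}\big) \tag{B2}$$

on this dense set. Equation (13) therefore holds as a strong limit. The same estimate applies to the free evolution.

Second, $B$ is now compact only on the guiding center factor, so we must check that $B(\mathcal H_{\mathcal C}+i)^{-1}$ is compact. We have $B\Pi_R\to B$ in norm. The operator $(\mathcal N+1)\Pi_R(\mathcal H_{\mathcal C}+i)^{-1}$ is bounded, because $\Pi_R(H_0+\kappa U_\kappa)$ is. Since $\Pi_R(\mathcal N+1)^{-1}$ is compact, the claim follows.

The rest of Sec. V A is unchanged, which proves part (i).

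**3. Uniform validity of the projection.** Use the time $s=\kappa t$, and set $A_\kappa=\mathcal H/\kappa$ and $A_0=H_0/\kappa$. On the range of $\mathcal P_0$, set $A=A_0+\mathcal P_0U_0\mathcal P_0$. The pseudopotentials of $A$ satisfy Eq. (4), because $U=O(1/r)$.

LLL vectors $\phi$ with finitely many shells form a core for $A$. For such a vector, define

$$\phi_\kappa=\phi-\frac\kappa\omega\,\mathcal N^{-1}(1-\mathcal P_0)\,\Pi_{\kappa^{-1/2}}U_0\phi .$$

Then $\phi_\kappa\to\phi$ and

$$A_\kappa\phi_\kappa=A_0\phi+U_\kappa\phi-(1-\mathcal P_0)\Pi_{\kappa^{-1/2}}U_0\phi+O(\kappa^{1/2})\ \longrightarrow\ A\phi .$$

The resolvents of $A_\kappa$ therefore converge to those of $A$ on LLL vectors. Hence $e^{-isA_\kappa}\Psi\to e^{-isA}\Psi$, uniformly on bounded intervals of $s$.

Given $\eta>0$, Theorem 1 provides a time $s_0$ and an LLL vector $\varphi=\chi(Q)\varphi$, with $\chi$ vanishing near all the hyperplanes, such that

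$$\|e^{-isA}\Psi-e^{-isA_0}\varphi\|\le\eta\qquad(s\ge s_0).$$

The argument leading to Eq. (B2) shows that $\|U_\kappa e^{-isA_0}\varphi\|$ decays exponentially in $s$, uniformly in small $\kappa$. Increase $s_0$ until its integral over $[s_0,\infty)$ is below $\eta$. Duhamel's formula from time $s_0$ then gives

$$\limsup_{\kappa\to0}\ \sup_{s\ge0}\|e^{-isA_\kappa}\Psi-e^{-isA}\Psi\|\le3\eta .$$

Since $\eta$ is arbitrary, part (ii) follows. ∎
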